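\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Long-time behaviour of the energy distance gradient flow in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quote}
{\small The equation $\partial_t\rho+\nabla\cdot(\rho\,\nabla|x|\ast(\rho-\nu))=0$ is the Wasserstein gradient flow of the energy distance to a target $\nu$. It has singular equilibria other than $\nu$, and it is an open question whether solutions that start from a density reach the target. We study this question in $\R^3$, for bounded initial and target densities with finite second moments. We settle the radially symmetric case: every solution converges to the target, and for compactly supported data the energy is $O(t^{-1}\log t)$. Without symmetry we prove that the flow cannot be trapped. If the particle trajectories converge, or the solution has finite length, or the energy approaches its limit faster than $1/t$, then the solution converges to the target. A perpetual slow motion of non-radial solutions is not excluded. The proofs combine the evolution of volumes along trajectories with the domination principle for Newtonian potentials.}
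\end{quote}

\section{Introduction}
\label{sect:intro}

The nonlocal transport equation
\begin{equation}
\label{eq:flow}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad v=\frac{x}{|x|}\ast(\rho-\nu),
\end{equation}
describes a continuum of particles that repel each other and are attracted by a fixed probability measure $\nu$, with forces whose strength does not depend on distance. It is the gradient flow, in the Wasserstein metric~\cite{AGS}, of
\begin{equation}
\label{eq:energy}
E[\mu]=-\frac12\iint|x-y|\,d(\mu-\nu)(x)\,d(\mu-\nu)(y).
\end{equation}
Up to a constant factor, $E$ is the squared energy distance of statistics~\cite{SR}. It is nonnegative and vanishes only at $\mu=\nu$. The functional is used in image halftoning~\cite{TSGSW}, and its flow is a maximum mean discrepancy flow~\cite{AKSG} employed in generative modelling~\cite{HWAH}. In these applications the dynamics is meant to carry an arbitrary initial distribution to the target $\nu$.

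Whether it does so is a delicate matter. In one dimension $E$ is displacement convex, and the flow is well understood~\cite{DFHM,DSBHS}. In higher dimensions this convexity is lost and spurious equilibria appear. For instance, every radial target in $\R^3$ admits an equilibrium that is uniform on a sphere. A solution with a bounded density may concentrate as $t\to\infty$, so the decay of the energy does not prevent it from approaching such a state.

Several recent works address this difficulty. Boufad\`ene and Vialard~\cite{BV} proved exponential convergence on closed manifolds when the kernel is of Coulomb type. For the energy distance they showed that an equilibrium agrees with the target except on a set with empty interior. Chizat, Colombo, Colombo and Fern\'andez-Real~\cite{CCCF} studied a scale of Riesz kernels on the torus. They obtain global convergence for the Coulomb kernel, and local convergence for the smoother kernels, which include the periodic analogue of~\eqref{eq:energy}. Lin and Rigollet~\cite{LR} proved global convergence for a class of interaction energies with spectrally nonnegative kernels. Flows in Euclidean space with power kernels are investigated by Rosenzweig, Slep\v{c}ev and Wang~\cite{RSW} and by Fornasier, Huang and Sun~\cite{FHS}. To our knowledge, convergence of~\eqref{eq:flow} in $\R^3$ for general targets and large data has remained open, even under radial symmetry.

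The aim of this article is (i) to prove this convergence for all radial data, and (ii) to show that, without symmetry, the particles cannot come to rest at any state other than the target. The second result is of the conditional type introduced by Chizat and Bach~\cite{CB} for neural networks, although both the hypothesis and the mechanism are different. We do not obtain unconditional convergence without symmetry.

Both results start from the fact that in three dimensions $\nabla\cdot v$ is twice the Newtonian potential of $\rho-\nu$. As is customary for aggregation equations with Newtonian kernels~\cite{BLL,FH}, we follow this divergence along particle paths. Since the speed is bounded, most particles cannot expand at an exponential rate. The Newtonian potential of $\rho$ is therefore, on time average and along most paths, almost bounded by that of $\nu$. The domination principle turns an inequality of this kind, valid only where there is mass, into one valid in all of space. For radial solutions the time average can be realized by a single configuration, because the inequality is convex in the reciprocals of the radii.

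The article is organized as follows. Section~\ref{sect:apriori} contains well-posedness and the a priori estimates. In Section~\ref{sect:radial} we prove that radial solutions converge to the target and derive the decay rate (Theorem~\ref{thm:radial}). In Section~\ref{sect:general} we show that every spurious equilibrium is expanding on a set of positive mass (Proposition~\ref{prop:rigid}), and deduce that the flow has no traps (Theorem~\ref{thm:general} and Corollary~\ref{cor:general}). Section~\ref{sect:discussion} describes what remains open.

\section{Particle trajectories and a priori estimates}
\label{sect:apriori}

Throughout, the initial measure $\mu_0=\rho_0\,dx$ and the target $\nu$ satisfy:
\begin{equation}
\label{eq:H}
\begin{gathered}
\mu_0\text{ and }\nu\text{ are probability measures on }\R^3\\
\text{with bounded densities and finite second moments.}
\end{gathered}
\end{equation}
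We write $m_2(\mu)=\int|x|^2d\mu$, and $B_r$ for the closed ball of radius $r$ about the origin. The letter $C$ denotes constants that depend only on $\mu_0$ and $\nu$. Set $k(x)=x/|x|$, with $k(0)=0$. For a probability measure $\mu$, the velocity field $v[\mu]=k\ast(\mu-\nu)$ satisfies $|v[\mu]|\le2$.

\subsection{Newtonian potentials}

For a finite signed measure $\sigma$ let
\[
U^\sigma(x)=\int\frac{d\sigma(y)}{|x-y|},\qquad\text{so that}\qquad-\Delta U^\sigma=4\pi\sigma .
\]
A probability density $\rho\in L^\infty$ has a continuous potential, bounded by $2\pi\|\rho\|_{L^\infty}+1$. We put $\Lambda=\sup U^\nu$. Since $\nabla\cdot k=2/|x|$, we have in the sense of distributions
\begin{equation}
\label{eq:div}
\nabla\cdot v[\mu]=2\,(U^\mu-U^\nu).
\end{equation}

For signed measures with total mass zero and finite first moment,
\begin{equation}
\label{eq:norm}
\|\sigma\|^2:=-\iint|x-y|\,d\sigma(x)\,d\sigma(y)=\frac1{2\pi}\int(U^\sigma)^2dx .
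\end{equation}
This classical identity follows by polarization from
\[
\int\big(|x-a|^{-1}-|x-b|^{-1}\big)^2dx=4\pi|a-b|.
\]
Thus $\|\cdot\|$ is a Hilbert norm, $E[\mu]=\frac12\|\mu-\nu\|^2$, and $\|\delta_a-\delta_b\|^2=2|a-b|$. For a test function $\phi$ we have $\int\phi\,d\sigma=-\frac1{4\pi}\int U^\sigma\Delta\phi$, and hence
\begin{equation}
\label{eq:test}
\Big|\int\phi\,d\sigma\Big|\le\|\sigma\|\,\|\Delta\phi\|_{L^2}.
\end{equation}
In particular, $E[\mu_n]\to0$ implies that $\mu_n\to\nu$ weakly. Also, a cut-off function at scale $R$ has $\|\Delta\phi\|_{L^2}=O(R^{-1/2})$, so probability measures of bounded energy form a tight family.

The domination principle~\cite[Theorem 1.27]{Landkof} states the following. Let $\lambda\ge0$ be a measure with $\int U^\lambda d\lambda<\infty$, and let $f\ge0$ be superharmonic in $\R^3$. If $U^\lambda\le f$ holds $\lambda$-almost everywhere, then it holds everywhere. As $U^\nu$ is bounded, we obtain for every finite measure $\lambda\ge0$ and every constant $c\ge0$:
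\begin{equation}
\label{eq:dom}
U^\lambda\le U^\nu+c\quad\lambda\text{-a.e.}\qquad\Longrightarrow\qquad U^\lambda\le U^\nu+c\quad\text{in }\R^3 .
\end{equation}

\subsection{Well-posedness and the growth of volumes}

We solve~\eqref{eq:flow} in the form
\begin{equation}
\label{eq:char}
\frac{d}{dt}X_t(a)=v[\mu_t](X_t(a)),\qquad X_0(a)=a,\qquad\mu_t=(X_t)_\#\mu_0,
\end{equation}
for all $a\in\R^3$, including points that carry no mass. We abbreviate $E(t)=E[\mu_t]$ and $J_t=\det DX_t$.

\begin{thm}
\label{thm:exist}
\textbf{(global existence and uniqueness)} Under~\eqref{eq:H}, system~\eqref{eq:char} has a unique global solution for which the density of $\mu_t$ is bounded on bounded time intervals. The maps $X_t$ are $C^1$ diffeomorphisms with $|X_t(a)-a|\le2t$, and
\begin{gather}
\log J_t(a)=2\int_0^t\big(U^{\mu_s}-U^\nu\big)(X_s(a))\,ds\ \ge\ -2\Lambda t,\label{eq:J}\\
E(s)-E(t)=\int_s^t\!\!\int|v[\mu_\tau]|^2\,d\mu_\tau\,d\tau\qquad(0\le s\le t).\label{eq:diss}
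\end{gather}
\end{thm}

The proof is a standard iteration and is given in the Appendix. By~\eqref{eq:diss}, the energy decreases to a limit $E_\infty\ge0$, and the family $(\mu_t)_{t\ge0}$ is tight.

Formula~\eqref{eq:J} allows exponential compression. Exponential expansion, on the other hand, is possible only for a small set of particles. For $0<A\le T$ define
\[
G(A,T)=\{a:\ 0<|a|\le A,\ J_T(a)\le T^6\}.
\]
We have $\int_{B_A}J_T\,da=|X_T(B_A)|\le|B_{3T}|=36\pi T^3$, so Chebyshev's inequality gives
\begin{equation}
\label{eq:good}
1-\mu_0\big(G(A,T)\big)\le\mu_0(|a|>A)+36\pi\|\rho_0\|_{L^\infty}T^{-3}.
\end{equation}

\subsection{Mass at large distances}

For $x\ne0$ and all $y$,
\begin{equation}
\label{eq:angle}
0\le1-k(x)\cdot k(x-y)\le\frac{2|y|^2}{|x|^2}.
\end{equation}
This is trivial if $|y|\ge|x|$. Otherwise the angle $\alpha$ between $x$ and $x-y$ is acute and $\sin\alpha\le|y|/|x|$, so that $1-\cos\alpha\le\sin^2\alpha\le|y|^2/|x|^2$.

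Let $\mu$ be any probability measure, and let $\varepsilon(R)=\mu(|x|>R)$. We estimate the outward velocity of the mass outside $B_R$. The repulsion by the mass inside $B_R$ contributes at most $\varepsilon(1-\varepsilon)$. By symmetrization and the Cauchy--Schwarz inequality, the repulsion among the outer particles contributes at most
\[
\frac12\iint_{|x|,|y|>R}|k(x)-k(y)|\,d\mu\,d\mu\le\frac{\varepsilon^2}{\sqrt2}.
\]
By~\eqref{eq:angle}, the attraction contributes at most $-\varepsilon(1-2m_2(\nu)R^{-2})$. Adding the three terms,
\begin{equation}
\label{eq:tail}
\int_{|x|>R}k(x)\cdot v[\mu](x)\,d\mu(x)\le-\frac{\varepsilon(R)^2}{4}+\frac{2m_2(\nu)\,\varepsilon(R)}{R^2}.
\end{equation}

Let $\pi_A$ denote the nearest point projection onto $B_A$, and also its action on measures. The inner product of $\delta_x-\delta_{x'}$ and $\delta_y-\delta_{y'}$ associated with~\eqref{eq:norm} is at most $2\min(|x-x'|,|y-y'|)$, by the triangle inequality. Therefore, if $\mu$ has a finite first moment,
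\begin{equation}
\label{eq:proj}
\|\mu-\pi_A\mu\|^2\le2\iint\min\big((|x|-A)_+,(|y|-A)_+\big)\,d\mu\,d\mu=2\int_A^\infty\varepsilon(R)^2dR .
\end{equation}
In particular $\|\nu-\pi_A\nu\|^2\le CA^{-3}$. The solution satisfies the same bound on time average.

\begin{lem}
\label{lem:tail}
For all $A,T>0$,
\[
\frac1T\int_0^T\|\mu_t-\pi_A\mu_t\|^2dt\le C\big(T^{-1}+A^{-3}\big).
\]
\end{lem}

\begin{proof}
The function $\psi(x)=\frac12(|x|-A)_+^2$ has gradient $k(x)\int_A^\infty\mathbf 1_{\{|x|>R\}}dR$. With $\varepsilon_t(R)=\mu_t(|x|>R)$, estimate~\eqref{eq:tail} and Young's inequality give
\[
\frac{d}{dt}\int\psi\,d\mu_t\le\int_A^\infty\Big(-\frac{\varepsilon_t(R)^2}{8}+\frac{8\,m_2(\nu)^2}{R^4}\Big)dR .
\]
Integrate in time, and use $0\le\psi\le|x|^2/2$ together with~\eqref{eq:proj}.
\end{proof}

\section{Radially symmetric solutions}
\label{sect:radial}

In this section $\mu_0$ and $\nu$ are radially symmetric. By uniqueness, $X_t$ commutes with orthogonal transformations. Hence $X_t(a)=R_t(a)\,k(a)$ for $a\ne0$, where $R_t(a)>0$ depends only on $|a|$ and is strictly increasing in $|a|$.

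Let $\sigma_r$ be the uniform probability measure on the sphere of radius $r$. Newton's theorem states that $U^{\sigma_r}(x)=1/\max(|x|,r)$. Two elementary integrations give
\begin{equation}
\label{eq:shells}
\|\sigma_r-\sigma_s\|^2=\frac{2\,(r-s)^2}{3\max(r,s)}
\end{equation}
and
\begin{equation}
\label{eq:P}
P_r(y):=\frac3{2\pi}\int_{B_r}\frac{dx}{|x-y|}=3r^2-|y|^2+\omega_r(y),
\end{equation}
where $\omega_r=0$ in $B_r$ and
\[
\omega_r(y)=|y|^2+\frac{2r^3}{|y|}-3r^2\in\big[0,|y|^2\big]\qquad\text{for }|y|>r .
\]

\smallskip
{\bf Remark.} By~\eqref{eq:div} and~\eqref{eq:P}, the radial component of $v[\sigma_r]$ on the sphere $|x|=r$ equals $\frac23-\frac1{3r^2}\int P_r\,d\nu$. This tends to $\frac23$ as $r\to0$ and to $-\frac13$ as $r\to\infty$. So some $\sigma_r$ is an equilibrium, and the result below fails for singular initial data.

\subsection{The time-averaged configuration}

Fix $T>0$ and write $\langle f\rangle=\frac1T\int_0^Tf(t)\,dt$. We first show that, on average, the solution is not much more spread out than the target.

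\begin{lem}
\label{lem:moment}
For every $A>0$,
\[
\int_{B_A}\langle R_t(a)^2\rangle\,d\mu_0(a)\le m_2(\nu)+\frac{A^3}{T}.
\]
\end{lem}

\begin{proof}
Let $r(t)$ be the radius of the ball $X_t(B_A)$. By~\eqref{eq:div}, its volume changes at the rate $2\int_{B_{r(t)}}(U^{\mu_t}-U^\nu)$. Hence
\[
\frac{d}{dt}\,r^3=\int P_r\,d(\mu_t-\nu).
\]
From~\eqref{eq:P} we have $3r^2-|y|^2\le P_r(y)\le3r^2-|y|^2\mathbf 1_{B_r}(y)$. Using the upper bound for $\mu_t$ and the lower bound for $\nu$,
\[
\frac{d}{dt}\,r^3\le m_2(\nu)-\int_{B_A}R_t(a)^2\,d\mu_0(a).
\]
Integrate over $[0,T]$, with $r(0)=A$ and $r(T)\ge0$.
\end{proof}

Next we replace the motion on $[0,T]$ by a single configuration, in which each particle sits at the harmonic mean of its radii:
\[
\frac1{\bar R(a)}=\Big\langle\frac1{R_t(a)}\Big\rangle,\qquad\bar X(a)=\bar R(a)\,k(a),\qquad\bar\mu=\bar X_\#\mu_0 .
\]
Averaging the identity $R^2+2\bar R^3/R-3\bar R^2=(R-\bar R)^2(1+2\bar R/R)$ with $R=R_t(a)$, we find
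\begin{equation}
\label{eq:jensen}
\bar R(a)^2+\big\langle(R_t(a)-\bar R(a))^2\big\rangle\le\langle R_t(a)^2\rangle .
\end{equation}
The reason for choosing the harmonic mean is the following inequality.

\begin{lem}
\label{lem:average}
For every $a\ne0$,
\[
\big(U^{\bar\mu}-U^\nu\big)(\bar X(a))\le\frac{\log J_T(a)}{2T}.
\]
\end{lem}

\begin{proof}
The spheres keep their order in time, and $\bar R$ is increasing in $|a|$ as well. Newton's theorem therefore gives
\[
U^{\mu_t}(X_t(a))=\frac{\mu_0(B_{|a|})}{R_t(a)}+\int_{|b|>|a|}\frac{d\mu_0(b)}{R_t(b)},
\]
and the same formula holds for $\bar\mu$, $\bar X$ and $\bar R$. The right-hand side is linear in the reciprocal radii, so
\[
\big\langle U^{\mu_t}(X_t(a))\big\rangle=U^{\bar\mu}(\bar X(a)).
\]
On the other hand, $U^\nu(x)=\int\min(|x|^{-1},|y|^{-1})\,d\nu(y)$ is a concave function of $|x|^{-1}$. By Jensen's inequality,
\[
\big\langle U^\nu(X_t(a))\big\rangle\le U^\nu(\bar X(a)).
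\]
Subtract the two relations and use~\eqref{eq:J}.
\end{proof}

\subsection{Convergence to the target}

By the domination principle, Lemma~\ref{lem:average} forces the averaged configuration to be almost as spread out as the target. Lemma~\ref{lem:moment} gives the opposite bound. Together they leave no room for a difference from $\nu$, or for oscillations in time.

\begin{thm}
\label{thm:radial}
\textbf{(global convergence of radial solutions)} Let $\mu_0$ and $\nu$ be radially symmetric and satisfy~\eqref{eq:H}. Then $E(t)\to0$, and $\mu_t\to\nu$ weakly, as $t\to\infty$. If $\mu_0$ and $\nu$ are compactly supported, then
\[
E(t)\le C\,\frac{\log t}{t}\qquad\text{for }t\ge2 .
\]
\end{thm}

\begin{proof}
Let $T\ge2$, $0<A\le T$ and $L\ge1$; the parameters $A$ and $L$ are chosen at the end. The set $G=G(A,T)$ is rotation invariant. Define
\[
\lambda=\bar X_\#(\mu_0|_G),\qquad\lambda_t=(X_t)_\#(\mu_0|_G),\qquad\theta=1-\mu_0(G),\qquad\epsilon=\frac{3\log T}{T}.
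\]

\emph{Step 1: the basic inequality.} Since $\lambda\le\bar\mu$, Lemma~\ref{lem:average} gives $U^\lambda\le U^\nu+\epsilon$ at every point of $\bar X(G)$. By~\eqref{eq:dom},
\begin{equation}
\label{eq:h}
h:=U^\nu+\epsilon-U^\lambda\ge0\qquad\text{in }\R^3 .
\end{equation}
Integrate over $B_L$ with the help of~\eqref{eq:P}:
\[
\frac3{2\pi}\int_{B_L}h=2L^3\epsilon+3L^2\theta+m_2(\lambda)-m_2(\nu)+\int\omega_L\,d\nu-\int\omega_L\,d\lambda .
\]
Let $V=\int_G\langle(R_t-\bar R)^2\rangle\,d\mu_0$. By~\eqref{eq:jensen} and Lemma~\ref{lem:moment},
\[
m_2(\lambda)+V\le m_2(\nu)+\frac{A^3}{T}.
\]
Combining the last two relations,
\begin{equation}
\label{eq:basic}
\frac3{2\pi}\int_{B_L}h+\int\omega_L\,d\lambda+V\ \le\ \eta:=2L^3\epsilon+3L^2\theta+\int\omega_L\,d\nu+\frac{A^3}{T}.
\end{equation}
Each of the three terms on the left is nonnegative, and so is at most $\eta$.

\smallskip
\emph{Step 2: estimate of the energy.} For $t\in[0,T]$, split $\mu_t-\nu$ into three measures of total mass zero:
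\[
\mu_t-\nu=(\lambda_t-\lambda)+(\lambda+\theta\delta_0-\nu)+(\mu_t-\lambda_t-\theta\delta_0).
\]

The first equals $\int_G(\sigma_{R_t(a)}-\sigma_{\bar R(a)})\,d\mu_0(a)$. By~\eqref{eq:shells} and the inequalities of Minkowski and Cauchy--Schwarz,
\[
\|\lambda_t-\lambda\|^2\le\Big(\int_G\frac{|R_t-\bar R|}{\bar R^{1/2}}\,d\mu_0\Big)^2\le U^\lambda(0)\int_G(R_t-\bar R)^2d\mu_0 .
\]
As $U^\lambda(0)\le\Lambda+\epsilon$ by~\eqref{eq:h}, we obtain $\langle\|\lambda_t-\lambda\|^2\rangle\le C\eta$.

The second has the potential $\epsilon-h+\theta/|x|$. Since $0\le h\le\Lambda+\epsilon$, the integral of the square of this potential over $B_L$ is at most
\[
3\Big(\epsilon^2|B_L|+(\Lambda+\epsilon)\int_{B_L}h+4\pi L\theta^2\Big)\le C\eta .
\]
Outside $B_L$ we write the same potential as $\varphi_\nu-\varphi_\lambda$, where
\[
\varphi_\lambda(x)=\int\Big(\frac1{|x|}-\frac1{|y|}\Big)_+d\lambda(y)\in[0,1],\qquad\int_{|x|>L}\varphi_\lambda\,dx=\frac{2\pi}3\int\omega_L\,d\lambda,
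\]
and likewise for $\nu$. Both $\int\omega_L\,d\lambda$ and $\int\omega_L\,d\nu$ are at most $\eta$. By~\eqref{eq:norm}, $\|\lambda+\theta\delta_0-\nu\|^2\le C\eta$.

The third equals $\int_{\R^3\setminus G}(\delta_{X_t(a)}-\delta_0)\,d\mu_0(a)$, so its norm is at most
\[
\gamma:=\int_{\R^3\setminus G}(2|a|+4T)^{1/2}\,d\mu_0(a).
\]

Since the energy is nonincreasing, we conclude that
\begin{equation}
\label{eq:final}
E(T)\le\langle E(t)\rangle\le C(\eta+\gamma^2).
\end{equation}

\emph{Step 3: choice of the parameters.} In general take $A=T^{3/10}$ and $L=T^{1/4}$. Then $\theta\le CT^{-3/5}$ by~\eqref{eq:good}. Every term in $\eta$ tends to zero as $T\to\infty$; for the third we use $\int\omega_L\,d\nu\le\int_{|y|>L}|y|^2d\nu$. Moreover,
\[
\gamma\le\int_{\R^3\setminus G}(2|a|)^{1/2}d\mu_0+2T^{1/2}\theta\longrightarrow0 .
\]
Hence $E(T)\to0$, and weak convergence follows from~\eqref{eq:test}.

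If both measures are compactly supported, fix $A=L\ge1$ such that $B_A$ contains their supports. For $T\ge\max(A,2)$ we have $\int\omega_L\,d\nu=0$, $\theta\le CT^{-3}$ and $\gamma^2\le CT\theta^2$. Thus~\eqref{eq:final} gives $E(T)\le CT^{-1}\log T$. Smaller values of $T$ are covered by $E(T)\le E(0)$.
\end{proof}

{\bf Remark.} No lower bound on either density is used. The target may vanish on shells, and the two supports may be disjoint.

\section{Solutions without symmetry}
\label{sect:general}

We now assume only~\eqref{eq:H}. A probability measure $\mu$ is called an \emph{equilibrium} if $v[\mu]=0$ $\mu$-almost everywhere.

\subsection{Instability of spurious equilibria}

The inequality $U^\mu\le U^\nu$ alone does not imply $\mu=\nu$: it also holds, for example, when $\mu$ is obtained by sweeping $\nu$ onto a surrounding sphere. For equilibria, however, it does. In view of~\eqref{eq:div}, this means that every spurious equilibrium has a set of positive mass on which the flow is expanding.

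\begin{prop}
\label{prop:rigid}
Let $\mu$ be an equilibrium such that $U^\mu\le U^\nu$ $\mu$-almost everywhere. Then $\mu=\nu$.
\end{prop}

\begin{proof}
By~\eqref{eq:dom}, $h=U^\nu-U^\mu$ is nonnegative everywhere. In particular $\mu$ has no atoms, so $v=v[\mu]$ is continuous and vanishes on $\supp\mu$. Since $\Delta h=4\pi(\mu-\nu)$, it suffices to show that $\int h\,dx=0$.

Let $\varepsilon(r)=\mu(|x|>r)$. By Newton's theorem, the mean of $U^\nu$ over the sphere $|x|=r$ is at most $1/r$, and that of $U^\mu$ is at least $(1-\varepsilon(r))/r$. Hence
\begin{equation}
\label{eq:mean}
0\le\int h\,d\sigma_r\le\frac{\varepsilon(r)}{r},
\end{equation}
where $\sigma_r$ is again the uniform probability measure on that sphere.

\smallskip
\emph{Case (i): $\supp\mu$ is bounded.} Let $D$ be the unbounded component of its complement. In $D$ the function $h$ is continuous, nonnegative and superharmonic. By~\eqref{eq:mean} it vanishes on all large spheres, so $h=0$ in $D$. The field $v$ is a gradient with divergence $-2h$, and therefore its components are harmonic in $D$. They vanish on $\partial D\subset\supp\mu$ and tend to zero at infinity. Thus $v=0$ in $D$. If $\phi$ is a test function equal to $1$ on a ball containing $\supp\mu$, then
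\[
2\int h\,dx=2\int h\phi\,dx=\int v\cdot\nabla\phi\,dx=0 .
\]

\emph{Case (ii): $\supp\mu$ is unbounded.} Choose $x_n\in\supp\mu$ with $|x_n|\to\infty$ and $k(x_n)\to e$. Set
\[
q_n(y)=2|x_n|^2\big(1-k(x_n)\cdot k(x_n-y)\big),\qquad Q(y)=|y|^2-(y\cdot e)^2 .
\]
Then $q_n\to Q$ pointwise, and $0\le q_n\le4|y|^2$ by~\eqref{eq:angle}. The relation $k(x_n)\cdot v(x_n)=0$ reads $\int q_n\,d\mu=\int q_n\,d\nu$. Fatou's lemma on the left and dominated convergence on the right give
\begin{equation}
\label{eq:Q}
\int Q\,d\mu\le\int Q\,d\nu<\infty .
\end{equation}

The left-hand side of~\eqref{eq:tail} vanishes for an equilibrium, so $\varepsilon(r)\le8m_2(\nu)r^{-2}$. By~\eqref{eq:mean}, the integrals of $h$ over the shells $B_{2L}\setminus B_L$ are bounded uniformly in $L$. Take $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and let $\phi_L=Q\,\chi(\cdot/L)$. Then $\Delta\phi_L=4$ in $B_L$, while $|\Delta\phi_L|$ is bounded uniformly in $L$. We have
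\[
\int\phi_L\,d(\mu-\nu)=\frac1\pi\int_{B_L}h+\frac1{4\pi}\int_{B_{2L}\setminus B_L}h\,\Delta\phi_L .
\]
The left-hand side and the last term stay bounded as $L\to\infty$, so $h$ is integrable. The last term therefore tends to zero. In the limit, $\int h=\pi\int Q\,d(\mu-\nu)$, which is nonpositive by~\eqref{eq:Q}.
\end{proof}

\subsection{Absence of traps}

By time $T$, a particle has been compressed by a factor of at most $e^{2\Lambda T}$. If it then remains in an expanding region for a time much longer than $T$, its volume becomes exponentially large, which~\eqref{eq:good} forbids for most particles. This observation leads to the main result of the section. We measure displacements by
\[
d(s,t)=\int\min\big(1,|X_t(a)-X_s(a)|\big)\,d\mu_0(a).
\]

\begin{thm}
\label{thm:general}
\textbf{(absence of traps)} Assume~\eqref{eq:H}, and suppose that $E_\infty>0$. Then there exist $\delta>0$, $L>1$ and $T_0>0$ such that
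\[
\max_{T\le t\le LT}d(T,t)\ge\delta\qquad\text{for all }T\ge T_0 .
\]
\end{thm}

\begin{proof}
Suppose not. Then for each $n\ge2$ there is $T_n\ge n$ such that $d(T_n,t)<1/n$ for all $t\in I_n=[T_n,S_n]$, where $S_n=nT_n$. By tightness we may pass to a subsequence along which $\mu_{T_n}$ converges weakly to a probability measure $\mu$. For \emph{any} choice of $t_n\in I_n$, the image of $\mu_0$ under $(X_{T_n},X_{t_n})$ then converges weakly to the image of $\mu$ under $x\mapsto(x,x)$. In particular $\mu_{t_n}\to\mu$.

\smallskip
\emph{Step 1: $U^\mu\le U^\nu$ $\mu$-almost everywhere.} Let $G_n=G(S_n,S_n)$, so that $\mu_0(G_n)\to1$ by~\eqref{eq:good}. For $a\in G_n$, formula~\eqref{eq:J} gives
\begin{align*}
\frac1{|I_n|}\int_{I_n}\big(U^{\mu_t}-U^\nu\big)(X_t(a))\,dt&=\frac{\log J_{S_n}(a)-\log J_{T_n}(a)}{2(S_n-T_n)}\\
&\le\frac{3\log S_n+\Lambda T_n}{S_n-T_n}=:\eta_n,
\end{align*}
and $\eta_n\to0$.

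Fix a continuous, compactly supported function $\phi$ with $0\le\phi\le1$, and fix $M>0$. Let $N_M(x)=\min(|x|^{-1},M)$, so that $N_M\ast\mu_t\le\min(U^{\mu_t},M)$. Multiply the last estimate by $\phi(X_{T_n}(a))$ and integrate over $G_n$, using the bound $M$ on the complement of $G_n$. We find a time $t_n\in I_n$ with
\[
\int\phi(X_{T_n}(a))\,\big(N_M\ast\mu_{t_n}-U^\nu\big)(X_{t_n}(a))\,d\mu_0(a)\le\eta_n+M\big(1-\mu_0(G_n)\big).
\]
The functions $\phi$, $N_M$ and $U^\nu$ are bounded and continuous. Letting $n\to\infty$, and then $M\to\infty$ by monotone convergence,
\[
\int\phi\,(U^\mu-U^\nu)\,d\mu\le0 .
\]
As $\phi$ is arbitrary, the claim follows. In particular $\mu$ has no atoms.

\smallskip
\emph{Step 2: $\mu=\nu$.} By~\eqref{eq:diss} we can choose new times $t_n\in I_n$ with
\[
\int|v[\mu_{t_n}]|^2d\mu_{t_n}\le\frac{E(0)}{|I_n|}\longrightarrow0 .
\]
Let $\zeta$ be a continuous vector field with compact support. The function $\zeta(x)\cdot k(x-y)$ is bounded, and it is continuous off the diagonal, which is a null set for $\mu\otimes\mu$. Also, $k\ast\nu$ is bounded and continuous. Hence
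\[
\int\zeta\cdot v[\mu]\,d\mu=\lim_{n\to\infty}\int\zeta\cdot v[\mu_{t_n}]\,d\mu_{t_n}=0 .
\]
Thus $\mu$ is an equilibrium, and $\mu=\nu$ by Proposition~\ref{prop:rigid}.

\smallskip
\emph{Step 3: no energy is left at infinity.} Fix $A>0$. Since $|I_n|\ge S_n/2$, Lemma~\ref{lem:tail} provides times $t_n\in I_n$ with
\[
\|\mu_{t_n}-\pi_A\mu_{t_n}\|^2\le C\big(S_n^{-1}+A^{-3}\big).
\]
The measures $\pi_A\mu_{t_n}$ converge weakly to $\pi_A\nu$ on the compact set $B_A$. The kernel in~\eqref{eq:norm} is continuous, so they also converge in norm. Together with $\|\nu-\pi_A\nu\|^2\le CA^{-3}$, this gives
\[
2E_\infty=\lim_{n\to\infty}\|\mu_{t_n}-\nu\|^2\le CA^{-3}.
\]
Letting $A\to\infty$ contradicts $E_\infty>0$.
\end{proof}

\begin{cor}
\label{cor:general}
Assume~\eqref{eq:H}. Each of the following conditions implies that $E(t)\to0$ and $\mu_t\to\nu$ weakly:
\begin{itemize}
\item[(a)] the maps $X_t$ converge in $\mu_0$-measure as $t\to\infty$;
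\item[(b)] the solution has finite length, that is, $\int_0^\infty\|v[\mu_t]\|_{L^2(\mu_t)}\,dt<\infty$;
\item[(c)] $\liminf_{t\to\infty}t\,\big(E(t)-E_\infty\big)=0$.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that $E_\infty>0$. Theorem~\ref{thm:general} shows that $X_t$ is not Cauchy in measure, which excludes (a). It also excludes (b), because $d(s,t)\le\int_s^t\|v[\mu_\tau]\|_{L^2(\mu_\tau)}d\tau$. By the same bound, the Cauchy--Schwarz inequality and~\eqref{eq:diss},
\[
\delta^2\le(L-1)\,T\,\big(E(T)-E_\infty\big)\qquad\text{for all }T\ge T_0,
\]
which excludes (c).
\end{proof}

\section{Discussion}
\label{sect:discussion}

For radial data in $\R^3$ satisfying~\eqref{eq:H}, the convergence problem for the energy distance flow has an affirmative answer, although spurious equilibria exist for every such target. We have not tried to decide whether the rate in Theorem~\ref{thm:radial} is optimal.

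For general data the problem is reduced but not solved. A solution that misses the target would have to move its particles by a fixed amount on every late time interval $[T,LT]$. Such a motion dissipates at least a constant times $1/T$. These amounts are summable over a geometric sequence of times, so~\eqref{eq:diss} does not rule it out. In this scenario the particles would alternate between expanding and contracting regions. In the radial case this cannot prevent convergence, because the spheres keep their order and Lemma~\ref{lem:average} applies. We do not know whether it can occur without symmetry. Note also that condition (a) of Corollary~\ref{cor:general} concerns trajectories, and is stronger than weak convergence of $\mu_t$.

Finally, the dimension enters in an essential way. In $\R^n$ the divergence of $v$ is the convolution of $\rho-\nu$ with $(n-1)/|x|$. This kernel is Newtonian for $n=3$. For $n\ge4$ it is less singular than the Newtonian kernel, and the domination principle is no longer available.

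\section{Appendix}

\paragraph{Proof of Theorem~\ref{thm:exist}.}
We use the elementary bounds
\begin{equation}
\label{eq:k}
|Dk(z)|\le\frac1{|z|},\qquad|k(z)-k(z')|\le\frac{2|z-z'|}{|z|}\qquad(z\ne0).
\end{equation}
Let $t\mapsto\mu_t$ be a weakly continuous family of probability measures with densities bounded on bounded time intervals. Since $Dk$ is locally integrable, and continuous and bounded away from the origin, $v[\mu_t]$ and its spatial gradient are continuous in $(x,t)$. The gradient is bounded by $U^{\mu_t}+U^\nu$. The flow of this field thus consists of $C^1$ diffeomorphisms, and Liouville's formula applies. By~\eqref{eq:div}, the Jacobian of the flow is at least $e^{-2\Lambda t}$.

Set $X^0_t=\mathrm{id}$. Given $X^n$, let $\mu^n_t=(X^n_t)_\#\mu_0$ and let $X^{n+1}$ be the flow of $v[\mu^n_t]$. By induction, the density of $\mu^n_t$ is at most $e^{2\Lambda t}\|\rho_0\|_{L^\infty}$. On a fixed interval $[0,T]$, the potentials $U^{\mu^n_t}$ and the Lipschitz constants of the velocities are therefore bounded independently of $n$. Put $d_n(t)=\sup_a|X^n_t(a)-X^{n-1}_t(a)|$, which is at most $4t$. By~\eqref{eq:k},
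\[
\big|v[\mu^n_t]-v[\mu^{n-1}_t]\big|\le2\,d_n(t)\,U^{\mu^n_t}.
\]
Gronwall's inequality gives $d_{n+1}(t)\le C_T\int_0^td_n(s)\,ds$. Hence the maps $X^n$ and the velocities converge uniformly on $\R^3\times[0,T]$. The density bound passes to the limit, and the limit solves~\eqref{eq:char}. The same estimate, applied to two solutions, proves uniqueness. The bound $|X_t(a)-a|\le2t$ follows from $|v|\le2$, and~\eqref{eq:J} is Liouville's formula.

It remains to prove~\eqref{eq:diss}. Up to an additive constant,
\[
E(t)=-\frac12\iint|X_t(a)-X_t(b)|\,d\mu_0(a)\,d\mu_0(b)+\iint|X_t(a)-y|\,d\mu_0(a)\,d\nu(y).
\]
The integrands are uniformly Lipschitz in $t$. At each time they are differentiable for almost every pair of points, since neither $\mu_t$ nor $\nu$ has atoms. Differentiating and using that $k$ is odd,
\[
E'(t)=-\int(k\ast\mu_t-k\ast\nu)\cdot v[\mu_t]\,d\mu_t=-\int|v[\mu_t]|^2d\mu_t .\qquad\qed
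\]

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{AKSG} M.~Arbel, A.~Korba, A.~Salim and A.~Gretton, Maximum mean discrepancy gradient flow, \emph{Advances in Neural Information Processing Systems} 32 (2019).

\bibitem{BLL} A.~L.~Bertozzi, T.~Laurent and F.~L\'eger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, \emph{Math. Models Methods Appl. Sci.} 22 (2012), 1140005.

\bibitem{BV} S.~Boufad\`ene and F.-X.~Vialard, On the global convergence of Wasserstein gradient flow of the Coulomb discrepancy, arXiv:2312.00800.

\bibitem{CB} L.~Chizat and F.~Bach, On the global convergence of gradient descent for over-parameterized models using optimal transport, \emph{Advances in Neural Information Processing Systems} 31 (2018).

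\bibitem{CCCF} L.~Chizat, M.~Colombo, R.~Colombo and X.~Fern\'andez-Real, Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies, arXiv:2603.01977.

\bibitem{DFHM} M.~Di~Francesco, M.~Fornasier, J.-C.~H\"utter and D.~Matthes, Asymptotic behavior of gradient flows driven by nonlocal power repulsion and attraction potentials in one dimension, \emph{SIAM J. Math. Anal.} 46 (2014), 3814--3837.

\bibitem{DSBHS} R.~Duong, V.~Stein, R.~Beinert, J.~Hertrich and G.~Steidl, Wasserstein gradient flows of MMD functionals with distance kernel and Cauchy problems on quantile functions, arXiv:2408.07498.

\bibitem{FH} R.~C.~Fetecau and Y.~Huang, Equilibria of biological aggregations with nonlocal repulsive-attractive interactions, \emph{Physica D} 260 (2013), 49--64.

\bibitem{FHS} M.~Fornasier, H.~Huang and L.~Sun, The nonlocal attraction-repulsion transport equation with power kernels, arXiv:2607.04424.

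\bibitem{HWAH} J.~Hertrich, C.~Wald, F.~Altekr\"uger and P.~Hagemann, Generative sliced MMD flows with Riesz kernels, \emph{International Conference on Learning Representations} (2024).

\bibitem{Landkof} N.~S.~Landkof, \emph{Foundations of Modern Potential Theory}, Springer, Berlin, 1972.

\bibitem{LR} Z.~Lin and P.~Rigollet, Sharp convergence of Wasserstein gradient flows for spectrally nonnegative interaction energies, arXiv:2609.27008.

\bibitem{RSW} M.~Rosenzweig, D.~Slep\v{c}ev and L.~Wang, Wasserstein gradient flows of maximum mean discrepancy with energy kernels, arXiv:2608.01182.

\bibitem{SR} G.~J.~Sz\'ekely and M.~L.~Rizzo, Energy statistics: a class of statistics based on distances, \emph{J. Statist. Plann. Inference} 143 (2013), 1249--1272.

\bibitem{TSGSW} T.~Teuber, G.~Steidl, P.~Gwosdek, C.~Schmaltz and J.~Weickert, Dithering by differences of convex functions, \emph{SIAM J. Imaging Sci.} 4 (2011), 79--108.

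\end{thebibliography}

\end{document}
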